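\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenproblems for fractional fields]
{Exact spectral asymptotics of fractional fields on rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariance eigenvalues of fractional processes on an interval can be
approximated one by one. For isotropic random fields the variables do not
separate, and the known asymptotic formulas are far too coarse to do this.
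We treat the L\'evy fractional Brownian field, the Mat\'ern fields and the
restricted powers of the Laplacian of any nonzero order on a rectangle.
Their spectra are shown to agree with an explicit phase-shifted lattice up to
$O(\log^4 n)$ level spacings. This gives a two-term Weyl law with a
power-saving remainder, an almost periodic third term, and an error bound for
Bolotin's method for the clamped plate. For the two random fields we also show
that almost every eigenfunction is close to a combination of product sine waves
from a window of polylogarithmically many mean spacings. The proofs rest on a
cubature formula whose error is essentially confined to the corners and has
low rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a centered random field on a bounded domain $\Omega\subset\R^d$,
with covariance $K(x,y)$. Its Karhunen--Lo\`eve expansion is assembled from the
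solutions $(\lambda_n,\varphi_n)$ of the eigenproblem
\begin{equation}\label{eig}
\int_\Omega K(x,y)\varphi(y)\,dy=\lambda\varphi(x),\qquad x\in\Omega .
\end{equation}

For fractional processes on an interval this problem is now well understood.
Chigansky and Kleptsyna \cite{ChK} proved that the fractional Brownian motion
on $[0,1]$ with Hurst exponent $H$ has
\begin{equation}\label{oneD}
\lambda_n=\sin(\pi H)\Gamma(2H+1)\,\nu_n^{-2H-1},\qquad
\nu_n=\pi n+\gamma_H+O(n^{-1}),
\end{equation}
with an explicit constant $\gamma_H$. They also showed that, away from the
endpoints, $\varphi_n$ is close to a shifted sine of frequency $\nu_n$.
With Marushkevych \cite{ChKM} they treated the integrated fractional Brownian
motion and the fractional Ornstein--Uhlenbeck process. Equations of arbitrary
order are covered in \cite{CKNR}, and parallel results for the fractional
Laplacian can be found in \cite{Kw12,Zh}. The strength of \eqref{oneD} is that
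it describes the frequencies $\nu_n$ on the scale of their spacing.

In the plane, product kernels on a rectangle reduce to the one-dimensional
case. The basic isotropic models do not. These are the Mat\'ern fields and
L\'evy's fractional Brownian field, with
\begin{equation}\label{Levy}
K(x,y)=\tfrac12\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).
\end{equation}
The leading term of their eigenvalues is classical \cite{W63,BS70}. A second
term has been obtained for related operators of positive order: by Frank and
Geisinger \cite{FG} for eigenvalue sums of the fractional Laplacian, and by
Ivrii \cite{Iv} for its counting function, in smooth domains under a
nonperiodicity condition. For differential operators see \cite{SV}. However, in
the plane the mean spacing of the frequencies is of order $n^{-1/2}$, so a
two-term Weyl law locates $\nu_n$ only within $o(\sqrt n)$ spacings.
The asymptotics of individual eigenvalues of the fractional Laplacian in higher
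dimensions is listed as an open problem in \cite[\S1.5]{Zh}. Operators of
negative order, and the phase shift at a reflection, appear among the problems
posed in \cite{Iv}.

In this paper we reduce $o(\sqrt n)$ to $O(\log^4n)$ on every rectangle, for
all orders at once. The answer has the form proposed by Bolotin \cite{Bo} for
elastic plates. Each side shifts the phase of a reflected wave by an amount
that depends on the angle of incidence, and the corners are ignored. The main
task is to prove that the corners can be ignored and that no eigenvalues are
missed. Two effects appear that are absent from \eqref{oneD}: the constant
$\gamma_H$ becomes a function of direction, and the ordered eigenvalues
acquire an oscillating third term.

\section{Main results}

\subsection{The operators}
Let $\Omega=(0,L_1)\times(0,L_2)$. Functions on $\Omega$ are extended by zero,
and $\wh u(\xi)=\int u(x)e^{-i\xi\cdot x}dx$. For a function $f$ on
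$(0,\infty)$ write
$$
f[u,v]=\frac1{(2\pi)^2}\int_{\R^2}f(|\xi|^2)\,\wh u(\xi)\overline{\wh v(\xi)}\,d\xi,
\qquad f[u]=f[u,u].
$$
Fix $\sigma\in\R\setminus\{0\}$, $\kappa\ge0$, $c_0>0$, and put
$F(z)=c_0(\kappa^2+z)^\sigma$. We consider operators $K$ of two kinds.

\begin{itemize}
\item[(A)] $\sigma<0$, $K$ is compact and nonnegative on $L^2(\Omega)$, and
$\langle Ku,u\rangle=F[u]$ on a closed subspace of finite codimension.
\item[(B)] $\sigma>0$, and $K$ is generated by the closure of the form $F[u]$,
$u\in C_c^\infty(\Omega)$.
\end{itemize}

Class (A) contains the Mat\'ern covariances, for which $\kappa>0$ and
$\sigma<-1$. It contains \eqref{Levy}, for which the subspace is
$\{\int u=0\}$ and
$$
\kappa=0,\qquad \sigma=-1-H,\qquad c_0=2^{2H+1}\Gamma(H+1)^2\sin(\pi H).
$$
It also contains the Riesz potentials, and it is preserved when the field is
centered or conditioned on finitely many linear functionals. Class (B) contains
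the restricted fractional Laplacian and, for $\sigma=2$, $\kappa=0$, the
clamped plate.

The positive eigenvalues are repeated according to multiplicity. They are
listed in decreasing order in case (A) and in increasing order in case (B).
Define the frequencies $\nu_n\ge0$ and their counting function by
$$
\lambda_n=c_0(\kappa^2+\nu_n^2)^\sigma,\qquad N(\nu)=\#\{n:\nu_n<\nu\},
$$
with $\nu_n=0$ for the finitely many $n$ for which there is no solution.

\subsection{The eigenvalues}
The reflection phase is
\begin{equation}\label{phase}
\vartheta(s)=\frac s\pi\int_0^\infty\frac{\log G(p^2+1-s^2)}{p^2-s^2}\,dp,
\qquad G(z)=\frac{z^\sigma-1}{\sigma(z-1)},
\end{equation}
where $s\in[0,1]$ is the cosine of the angle of incidence. For
$k\in\R^2\setminus\{0\}$ let
$$
\beta(k)=\sum_{j=1}^2\frac2{L_j}\,\frac{|k_j|}{|k|}\,
\vartheta\Big(\frac{|k_j|}{|k|}\Big).
$$
The model frequencies are
\begin{equation}\label{omega}
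\omega_m=|k_m|+\beta(k_m),\qquad
k_m=\Big(\frac{\pi m_1}{L_1},\frac{\pi m_2}{L_2}\Big),\qquad m\in\N^2,
\end{equation}
where $\N=\{1,2,\dots\}$. Let $\omega_1^*\le\omega_2^*\le\dots$ be the same
numbers in increasing order, and let $M(\nu)=\#\{m:\omega_m<\nu\}$.

\begin{thm}\label{T1}
For every operator of class {\rm(A)} or {\rm(B)} there is a constant $C$ with
the following properties.

\medskip\noindent{\bf 1.} For all large $\nu$,
\begin{equation}\label{main}
M\Big(\nu-C\frac{\log\nu}\nu\Big)-C\log^4\nu\le N(\nu)\le
M\Big(\nu+C\frac{\log\nu}\nu\Big)+C\log^4\nu .
\end{equation}

\medskip\noindent{\bf 2.} For all large $n$, with $r=\lceil C\log^4n\rceil$,
$$
\omega^*_{n-r}-C\frac{\log n}{\sqrt n}\le\nu_n\le
\omega^*_{n+r}+C\frac{\log n}{\sqrt n}.
$$

\medskip\noindent{\bf 3.} For all large $n$,
$$
\frac1n\sum_{i\le n}|\nu_i-\omega_i^*|\le C\,\frac{\log^4n}{\sqrt n}.
$$
\end{thm}

In particular,
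$\lambda_n=F\big((\omega_n^*)^2\big)\big(1+O(n^{-1}\log^5n)\big)$ along a
sequence of density one. We do not claim that the power of the logarithm is
optimal.

\begin{rem}
For $0<\sigma<1$, formula \eqref{phase} is Kwa\'snicki's half-line phase
\cite{Kw11} at a fixed tangential frequency. For every $\sigma$, the identity
$G(1/z)=z^{1-\sigma}G(z)$ gives $\vartheta(1)=(\sigma-1)\pi/4$. With
$\sigma=-H-\frac12$ and $\sigma=-H-\frac32$, this is the phase at the free
endpoint of the eigenfunctions found in \cite{ChK} and \cite{ChKM}.
\end{rem}

\subsection{The Weyl expansion}
Theorem \ref{T1} turns the eigenproblem into a lattice point problem. Define
$W(\nu)$ by
$$
N(\nu)=\frac{|\Omega|}{4\pi}\nu^2-b\,\frac{|\partial\Omega|}{4\pi}\nu
+\sqrt\nu\,W(\nu),\qquad
b=1+\frac4\pi\int_0^{\pi/2}\vartheta(\cos\phi)\cos\phi\,d\phi .
$$
With $\Lambda=2L_1\Z\times2L_2\Z$, put
\begin{equation}\label{WX}
W_X(\nu)=\frac{|\Omega|}{\sqrt2\,\pi^{3/2}}
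\sum_{\ell\in\Lambda,\ 0<|\ell|\le X}|\ell|^{-3/2}
\cos\Big(|\ell|\big(\nu-\beta(\ell)\big)-\frac{3\pi}4\Big).
\end{equation}

\begin{thm}\label{T2}
Let $K$ be of class {\rm(A)} or {\rm(B)}.

\medskip\noindent{\bf 1.} The remainder satisfies
$\sqrt\nu\,W(\nu)=O(\nu^{2/3})$. Consequently
$$
\nu_n=\sqrt{\frac{4\pi n}{|\Omega|}}+b\,\frac{|\partial\Omega|}{2|\Omega|}
+O(n^{-1/6}).
$$

\medskip\noindent{\bf 2.} The function $W$ is almost periodic in mean square:
$$
\lim_{X\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}|W(\nu)-W_X(\nu)|^2d\nu=0 .
$$
\end{thm}

The shortest vectors of $\Lambda$ enter \eqref{WX} with equal phases. Hence the
third term has exact order $\sqrt\nu$ in mean square, and the expansion cannot
be continued in pure powers.

\subsection{The eigenfunctions}
For $m\in\N^2$ define the product waves
$$
\psi_m(x)=\frac2{\sqrt{|\Omega|}}\prod_{j=1}^2
\sin\Big(k_{m,j}x_j+\Big(\frac{2x_j}{L_j}-1\Big)
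\vartheta\Big(\frac{k_{m,j}}{|k_m|}\Big)\Big).
$$

\begin{thm}\label{T3}
Let $\varphi_n$ be orthonormal eigenfunctions of \eqref{eig} for the kernel
\eqref{Levy} or a Mat\'ern kernel. Then, along a sequence of integers $n$ of
density one,
$$
\operatorname{dist}_{L^2(\Omega)}\Big(\varphi_n,\ \operatorname{span}
\big\{\psi_m:\ |\omega_m-\nu_n|\le\nu_n^{-1}\log^5\nu_n\big\}\Big)\to0 .
$$
\end{thm}

On average over $\nu$, a window of this length contains $O(\log^5\nu)$ model
frequencies. A window of unit length contains a number of order $\nu$.

\section{A sample application}

The frequencies of a clamped rectangular plate solve $\Delta^2u=\nu^4u$ with
$u\in H_0^2(\Omega)$. Bolotin's method \cite{Bo} approximates them by
$|\eta_m|$, where $\eta_m\in(0,\infty)^2$ solves
\begin{equation}\label{Bol}
L_j\eta_j=\pi m_j+2\arcsin\frac{\eta_j}{\sqrt2\,|\eta|},\qquad j=1,2 .
\end{equation}
The derivation is formal, since the underlying ansatz fails near the corners.

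\begin{prop}
For the clamped plate, Theorem \ref{T1} holds with $|\eta_m|$ in place of
$\omega_m$.
\end{prop}

\begin{proof}
Here $G(z)=(1+z)/2$. For $a>0$,
$$
\frac s\pi\int_0^\infty\log\frac{p^2+a^2}{s^2+a^2}\,\frac{dp}{p^2-s^2}
=\arctan\frac sa ,
$$
as differentiation in $a$ shows. Taking $a^2=2-s^2$ gives
$\vartheta(s)=\arcsin(s/\sqrt2)$. System \eqref{Bol} has a positive solution by
Brouwer's theorem. Any such solution satisfies $\eta_m=k_m+O(1)$, and
substituting this back gives $|\eta_m|=\omega_m+O(1/|m|)$.
\end{proof}

In this case $b=1+\Gamma(\frac34)/(\sqrt\pi\,\Gamma(\frac54))$, which agrees
with the known boundary coefficient for the clamped plate \cite[\S6.2]{SV}.

\section{Preliminaries}

\subsection{Frequently used notations}
We write $\|u\|$ for the $L^2$ norm and $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$.
Fix a radial function $\chi\ge0$ in $C_c^\infty(\{|x|<\frac12\})$ with unit
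integral, and let $\chi_\delta(x)=\delta^{-2}\chi(x/\delta)$.

In Sections \ref{S5} and \ref{S7} the large parameter $\nu$ determines
$$
\eps=\nu^{-A_1},\qquad R=\nu^{A_2},\qquad \tau=\nu^{-A_3},\qquad \mu=A_4\log\nu .
$$
The constants $A_1\ll A_2\ll A_3\ll A_4$ are chosen large, in this order, and
then $\nu$ is taken large. The positive constants $C,c$ do not depend on the
$A_i$, whereas $C_*$ may. In these two sections the origin is moved to the
center of $\Omega$. The estimates in Sections \ref{S51}--\ref{S54} are uniform
over rectangles with sides in $[L_j/2,2L_j]$.

\subsection{Overview of the proofs}
By the min--max principle, $N(\nu)$ is essentially the number of negative
squares of a form with symbol $(|\xi|^2-\nu^2)g(|\xi|^2)$, where $g>0$. We
replace the integral defining this form by a sum with positive weights over a
deformed lattice. The number of negative squares of the sum is the number of
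nodes in the disc $|\xi|<\nu$.

The deformation comes from the Wiener--Hopf factorization of $g$ in each
variable separately. In one variable this is the classical construction of
Gaussian quadrature for Bernstein--Szeg\H o weights, see \cite{Sz,vDE}. In two
variables the formula is not exact. By Poisson summation its error consists of
four side terms, which vanish, four corner terms, and a negligible rest. The
corner terms have analytic kernels, and so are very close to forms of rank
$O(\log^4\nu)$. An index argument shows that the enumeration of the nodes is
the right one. It plays the role of the calibration in \cite{ChK,ChKM}.

\subsection{Two auxiliary facts}

\begin{lem}\label{LG}
{\rm a)} In some sector $|\arg y|<\gamma_0$ the function $\log G$ is
holomorphic, and
\begin{equation}\label{Glip}
|\log G(y)-\log G(y')|\le C|\log y-\log y'| .
\end{equation}
Moreover, $G(1)=1$ and $G(y)\ge c/(1+y)$ for $y>0$.

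{\rm b)} The function $\phi\mapsto\vartheta(\cos\phi)$ is Lipschitz on
$[0,\pi/2]$, and $|\vartheta(s)|\le Cs$.
\end{lem}

\begin{proof}
a) We have $G(y)=\int_0^1w^{\sigma-1}dt$ with $w=1-t+ty$. In a narrow sector
$|ty|\le|w|$ and $\Re w^{\sigma-1}\ge\frac12|w|^{\sigma-1}$. Hence $\Re G>0$ and
$|yG'/G|\le2|\sigma-1|$, which gives \eqref{Glip}. The lower bound follows from
the integral for $y\le2$ and from the definition for $y\ge2$.

b) By a), the function $l(z)=\log G(z)/(z-1)$ satisfies $|l'(z)|\le C/z$. So
$\int_0^\infty l(p^2+t^2)\,dp$ is finite and has a bounded derivative in
$t\in(0,1]$. At $t=\sin\phi$ this integral equals
$\pi\vartheta(\cos\phi)/\cos\phi$.
\end{proof}

The next lemma is a device of Duffin and Eachus \cite{DE}. In it, $k_m$ is
defined by \eqref{omega} for all $m\in\Z^2$.

\begin{lem}\label{LDE}
If $|d_m|,|d_m'|\le C$ and $|d_m-d_m'|\le\delta$ for all $m\in\Z^2$, then for
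$u\in L^2(\Omega)$
$$
\sum_m|\wh u(k_m+d_m)|^2\le C'\|u\|^2,\qquad
\sum_m|\wh u(k_m+d_m)-\wh u(k_m+d_m')|^2\le C'\delta^2\|u\|^2 .
$$
For $u\in H_0^1(\Omega)$ the same bounds hold with the weight $|m|^2$ on the
left and $\|u\|_1$ on the right.
\end{lem}

\begin{proof}
Expand $e^{-id_m\cdot x}$ in powers of $x_1,x_2$, and apply Parseval's identity
$\sum|\wh v(k_m)|^2=4|\Omega|\|v\|^2$ to $v=x_1^ix_2^ju$. For the last claim
apply it to $\nabla v$. The factorials make the resulting series converge.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{Removal of singularities}\label{S51}
The symbol relevant to $N(\nu)$ is the increasing function
\begin{equation}\label{a}
a(z)=\frac{\kappa^2+\nu^2}\sigma\Big(\frac{F(z)}{F(\nu^2)}-1\Big)
=(z-\nu^2)\,G\Big(\frac{\kappa^2+z}{\kappa^2+\nu^2}\Big).
\end{equation}
The second factor can be singular at zero and at infinity. Until Section
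\ref{S55} we replace $a$ by $\wt a(z)=(z-\nu^2)g(z)$, where
$$
g(z)=G\Big(\frac{\kappa^2+\rho(z)}{\kappa^2+\nu^2}\Big),\qquad
\rho(z)=\frac z{1+z/R^2}+\mu^2e^{-z/\mu^2}.
$$
Put $h=\log g$ and $h_\infty=h(+\infty)$. Define
\begin{equation}\label{theta}
\theta_1(\xi)=\frac{\xi_1}\pi\int_0^\infty
\frac{h(p^2+\xi_2^2)-h(\xi_1^2+\xi_2^2)}{p^2-\xi_1^2}\,dp,\qquad
\theta_2(\xi_1,\xi_2)=\theta_1(\xi_2,\xi_1).
\end{equation}

\begin{lem}\label{Lan}
There is $\gamma>0$, independent of $\nu$ and the $A_i$, such that
$h(\xi_1^2+\xi_2^2)$ and $\theta_j(\xi)$ are holomorphic in $\Sigma^2$, where
$\Sigma=\{t:|\Im t|<\gamma(\mu+|\Re t|)\}$. There they satisfy
$$
|h|\le CA_2\log\nu,\qquad |\theta_j|\le C,\qquad
|h-h_\infty|+|\theta_j|\le C(R/|\xi|)^{1/2}.
$$
\end{lem}

\begin{proof}
Let $z$ lie in the convex sector $\mathcal D=\{|\arg(z+\mu^2/2)|<\gamma_1\}$,
and put $X=\mu^2+\Re z$. Then $\rho(\Re z)$ is comparable to $X/(1+X/R^2)$, and
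$$
|\rho'(z)|\le|1+z/R^2|^{-2}+e^{-\Re z/\mu^2}\le C(1+X/R^2)^{-2}.
$$
It follows that $|\rho(z)-\rho(\Re z)|\le C\gamma_1\rho(\Re z)$. For small
$\gamma_1$, Lemma \ref{LG} shows that $h$ is holomorphic in $\mathcal D$, that
$|h|\le CA_2\log\nu$, and that
\begin{equation}\label{hprime}
|h'(z)|\le\frac C{X(1+X/R^2)}\le C\min\big(X^{-1},R^{1/2}X^{-5/4}\big).
\end{equation}
If $\gamma$ is small and $\xi\in\Sigma^2$, then $z=\xi_1^2+\xi_2^2\in\mathcal D$
and $X\ge(\mu^2+|\xi|^2)/2$. Integrating \eqref{hprime} along a horizontal ray
gives the bound for $h-h_\infty$. Next,
$$
\theta_1(\xi)=\frac{\xi_1}\pi\int_0^1\!\!\int_0^\infty
h'\big((1-t)(p^2+\xi_2^2)+t(\xi_1^2+\xi_2^2)\big)\,dp\,dt .
$$
At the argument of $h'$ we have $2X\ge(1-t)p^2+tB$, where $B=\mu^2+|\xi|^2$.
For $s=1$ and $s=5/4$,
$$
\int_0^1\!\!\int_0^\infty\big((1-t)p^2+tB\big)^{-s}dp\,dt=C_sB^{1/2-s}<\infty .
$$
Together with \eqref{hprime} this gives holomorphy of $\theta_1$ and both
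bounds for it.
\end{proof}

By Cauchy's estimates, all derivatives of $\theta_j$ are bounded on $\R^2$, and
$|\nabla\theta_j|\le C/\mu$ there. Hence
$$
\Phi(\xi)=\big(L_1\xi_1-2\theta_1(\xi),\ L_2\xi_2-2\theta_2(\xi)\big)
$$
is a diffeomorphism of $\R^2$, with Jacobian $J=|\Omega|(1+O(1/\mu))$. Define
the \emph{nodes}
$$
\xi_m=\Phi^{-1}(\pi m),\qquad m\in\Z^2 .
$$
They satisfy $|\xi_m-k_m|\le C$. The function $\theta_j$ is odd in $\xi_j$ and
even in the other variable. So the nodes are symmetric about both axes, and
$\xi_{m,j}$ has the same sign as $m_j$.

\subsection{The cubature formula}
The following lemma is the main step.

\begin{lem}\label{Lcub}
There is a closed subspace $Y_0\subset L^2(\Omega)$ of codimension at most
$C_*\log^4\nu$ such that, for $\alpha\in\{0,1\}^2$, $u\in Y_0$ and
$v\in L^2(\Omega)$,
\begin{equation}\label{cub0}
\Big|\sum_{m\in\alpha+2\Z^2}\frac{g(|\xi_m|^2)}{J(\xi_m)}\,
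\wh u(\xi_m)\overline{\wh v(\xi_m)}-g[u,v]\Big|\le\tau\|u\|\|v\| .
\end{equation}
\end{lem}

\begin{proof}
First let $u,v\in C_c^\infty(\Omega)$ be arbitrary, and let
$v^\sharp(\xi)=\int\overline{v(x)}e^{i\xi\cdot x}dx$. Apply the Poisson
summation formula to the Schwartz function
$(g\,\wh u\,v^\sharp/J)\circ\Phi^{-1}$. It shows that the sum in \eqref{cub0}
equals $\sum_{q\in\Z^2}(-1)^{q\cdot\alpha}B_q$, where
$$
B_q=\frac1{(2\pi)^2}\int_{\R^2}g(\xi_1^2+\xi_2^2)\,e^{iq\cdot\Phi(\xi)}\,
\wh u(\xi)v^\sharp(\xi)\,d\xi .
$$
Here $B_0=g[u,v]$. The other terms fall into three groups.

\smallskip\noindent
\emph{Distant terms: $\max|q_j|\ge2$.} Move the integration to
$\Im\xi_j=y_j=\frac12\gamma\mu\operatorname{sign}q_j$. By Plancherel's theorem,
the integral of $|\wh u\,v^\sharp|$ over this plane is at most
$(2\pi)^2e^{\sum L_j|y_j|}\|u\|\|v\|$. By Lemma \ref{Lan},
$$
|B_q|\le\nu^{CA_2}\exp\Big(C|q|-\sum_j(|q_j|-1)L_j|y_j|\Big)\|u\|\|v\|
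\le\nu^{CA_2}e^{-c\mu|q|}\|u\|\|v\| .
$$
If $A_4$ is large, these terms sum to at most $\frac\tau2\|u\|\|v\|$.

\smallskip\noindent
\emph{Side terms: $|q_1|+|q_2|=1$.} By symmetry it suffices to take $q=(1,0)$.
Fix a real $\xi_2$, let $f(p)=h(p^2+\xi_2^2)-h_\infty$, and set
$$
\Psi(\zeta)=\frac1{\pi i}\int_\R\frac{f(p)}{p-\zeta}\,dp,\qquad\Im\zeta>0 .
$$
The real part of $\Psi$ is the Poisson integral of $f$, so it is bounded. Since
$f$ is even, the Sokhotski--Plemelj formula gives the boundary value
$f(\xi_1)-2i\theta_1(\xi)$. Thus $ge^{-2i\theta_1}$, as a function of $\xi_1$,
extends to a bounded holomorphic function in the upper half-plane. Both
$e^{iL_1\xi_1/2}\wh u$ and $e^{iL_1\xi_1/2}v^\sharp$ belong to the Hardy class
$H^2$ there. The product of the three functions therefore has zero integral in
$\xi_1$, and $B_q=0$.

\smallskip\noindent
\emph{Corner terms: $|q_1|=|q_2|=1$.} By symmetry take $q=(1,1)$, and put
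$$
\Theta(\xi)=g(\xi_1^2+\xi_2^2)\,e^{-2i(\theta_1(\xi)+\theta_2(\xi))}-e^{h_\infty}.
$$
The subtracted constant contributes nothing to $B_q$, by the same Hardy class
argument. Lemma \ref{Lan} gives $|\Theta|\le\nu^{C_*}|\xi_1\xi_2|^{-1/4}$ in
$\Sigma^2$. Let $L=(L_1,L_2)$. The functions $e^{iL\cdot\xi/2}\wh u$ and
$e^{iL\cdot\xi/2}v^\sharp$ decay rapidly when $\Im\xi_j\ge0$. We may therefore
move each $\xi_j$ to the contour $\Gamma=\{t+\frac i2\gamma|t|:t\in\R\}$. This
gives
$$
B_q=\iint T(y+y')\,u(L/2-y)\,\overline{v(y'-L/2)}\,dy\,dy',
$$
where $y,y'\in(0,L_1)\times(0,L_2)$ and
$$
T(y)=\frac1{(2\pi)^2}\int_{\Gamma^2}\Theta(\xi)e^{i\xi\cdot y}d\xi .
$$
For a small fixed $\gamma_2$ we have $\Im(\xi_jy_j)\ge c|\xi_j||y_j|$ whenever
$\xi_j\in\Gamma$ and $|\arg y_j|<\gamma_2$. So $T$ is holomorphic in the product
of these two sectors, and there
\begin{equation}\label{Tb}
|T(y)|\le\nu^{C_*}|y_1y_2|^{-3/4}.
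\end{equation}

We approximate this kernel on a geometric mesh, as in the $hp$ finite element
method. By \eqref{Tb}, the part of $T(y+y')$ with $\min(y_1,y_2)<y_*$ has
Hilbert--Schmidt norm at most $\nu^{C_*}y_*^{1/4}$. This is below $\tau/16$ if
$y_*$ is a suitable negative power of $\nu$. Divide each $[y_*,L_j]$ into at
most $C_*\log\nu$ intervals whose endpoints have ratio at most $1+\gamma_2/4$.
On each product of two such intervals, expand $y\mapsto T(y+y')$ about the lower
left corner. By \eqref{Tb} and Cauchy's estimates, the Taylor polynomial of
degree $d$ in each variable has error at most $\nu^{C_*}2^{-d}$, uniformly in
$y'$. Take $d=\lceil C_*\log\nu\rceil$ with a large constant. Then $T(y+y')$ is
within $\tau/8$, in Hilbert--Schmidt norm, of a kernel that is piecewise
polynomial in $y$. These piecewise polynomials form a space of dimension at
most $C_*\log^4\nu$.

\smallskip
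Let $Y_0$ be the orthogonal complement of the four spaces attached in this way
to the corners. We have written the difference in \eqref{cub0} as a form of norm
at most $\tau$ plus a bounded form that vanishes for $u\in Y_0$. By Lemma
\ref{LDE} this decomposition extends by continuity to all $u,v\in L^2(\Omega)$.
\end{proof}

For $m\in\N^2$ define
$$
e_m(x)=\prod_{j=1}^2\sin\Big(\xi_{m,j}x_j+\frac{\pi m_j}2\Big),\qquad
u_m=\langle u,e_m\rangle,\qquad w_m=\frac{4g(|\xi_m|^2)}{J(\xi_m)}>0 .
$$
Write $u=\sum_\alpha u^\alpha$, where $u^\alpha$ is even in $x_j$ if
$\alpha_j=1$ and odd in $x_j$ if $\alpha_j=0$. These components are orthogonal
for every form with a radial symbol. Let $m\in\alpha+2\Z^2$. If $m\in\N^2$, then
$\wh{u^\alpha}(\xi_m)$ equals $u_m$ up to a unimodular factor independent of
$u$. If $m_1m_2=0$, then $\wh{u^\alpha}(\xi_m)=0$.

Apply Lemma \ref{Lcub} to the pairs $(u^\alpha,v^\alpha)$ and
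$(\partial_ju^\alpha,\partial_jv^\alpha)$, and sum over $\alpha$. We obtain a
closed subspace $Y\subset H_0^1(\Omega)$ of codimension at most $C_*\log^4\nu$
such that
\begin{equation}\label{cub}
\Big|\sum_{m\in\N^2}w_m|\xi_m|^{2l}u_m\overline{v_m}-(z^lg)[u,v]\Big|
\le\tau\|u\|_1\|v\|_1,\qquad l=0,1,
\end{equation}
for all $u\in Y$ and $v\in H_0^1(\Omega)$.

\subsection{Enumeration alignment}
Let $\ell_1^2$ be the space of sequences on $\N^2$ with
$\sum|m|^2|c_m|^2<\infty$.

\begin{lem}\label{Lind}
The map $S:H_0^1(\Omega)\to\ell_1^2$, $Su=(u_m)$, is a Fredholm operator of
index zero. It is injective on $Y$.
\end{lem}

\begin{proof}
Replace $h$ by $th$, where $0\le t\le1$. Then $g$ becomes $g^t$ and $\theta_j$
becomes $t\theta_j$. The bounds of Lemma \ref{Lan} persist, and hence so does
\eqref{cub}. The nodes satisfy $|\xi_m^t-\xi_m^{t'}|\le C|t-t'|$. By Lemma
\ref{LDE}, the corresponding maps $S_t$ are bounded and norm continuous in $t$.

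Since $g^t\ge\nu^{-CA_2}\ge4\tau$, formula \eqref{cub} shows that $S_t$ is
bounded below on the corresponding subspace $Y$, which has finite codimension.
So $S_t$ has closed range and a finite-dimensional kernel. The index of such
operators is constant along norm continuous paths
\cite[Theorem IV.5.17]{Kato}. Finally, $S_0$ is the expansion in the Dirichlet
sine basis, which is an isomorphism.
\end{proof}

Let $n_0=\#\{m\in\N^2:|\xi_m|<\nu\}$ and $\tau'=2\nu^2\tau$.

\begin{lem}\label{Lin}
There are subspaces $V_\pm\subset H_0^1(\Omega)$ such that
\begin{align*}
\operatorname{codim}V_+&\le n_0+C_*\log^4\nu,&
\wt a[u]&\ge-\tau'\|u\|_1^2\quad\text{on }V_+,\\
\dim V_-&\ge n_0-C_*\log^4\nu,&
\wt a[u]&\le\tau'\|u\|_1^2\quad\text{on }V_- .
\end{align*}
\end{lem}

\begin{proof}
For $u\in Y$, formula \eqref{cub} shows that $\wt a[u]$ differs from
$\sum w_m(|\xi_m|^2-\nu^2)|u_m|^2$ by at most $\tau'\|u\|_1^2$. Let $V_+$ consist
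of the $u\in Y$ with $u_m=0$ whenever $|\xi_m|<\nu$. Let $V_-$ consist of the
$u\in Y$ with $u_m=0$ whenever $|\xi_m|\ge\nu$. By Lemma \ref{Lind}, the map
$u\mapsto(u_m)_{|\xi_m|\ge\nu}$ has index $n_0$ on $H_0^1(\Omega)$. So its kernel
has dimension at least $n_0$.
\end{proof}

\subsection{Asymptotic analysis}\label{S54}

\begin{lem}\label{Lnode}
If $m\in\N^2$ and $|\xi_m|=\nu+O(1)$, then
\begin{equation}\label{node}
\xi_{m,j}=k_{m,j}+\frac2{L_j}\vartheta\Big(\frac{k_{m,j}}{|k_m|}\Big)
+O\Big(\frac\mu\nu\Big),\qquad |\xi_m|=\omega_m+O\Big(\frac\mu\nu\Big).
\end{equation}
Consequently $M(\nu-C\mu/\nu)\le n_0\le M(\nu+C\mu/\nu)$.
\end{lem}

\begin{proof}
Write $\xi=\xi_m$ and $E=|\xi|^2$. If $h(z)$ is replaced by $\log G(z/E)$, the
integral \eqref{theta} becomes exactly $\vartheta(\xi_1/|\xi|)$. We therefore
estimate \eqref{theta} for $h_1(z)=h(z)-\log G(z/E)$. By \eqref{Glip},
$$
|h_1(z)|\le C\big(\nu^{-1}+\log(1+2\mu^2/z)+\log(1+z/R^2)\big),\qquad z>0 .
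$$
Also $h_1=O(1/\nu)$ in the complex $cE$-neighborhood of $[E/2,2E]$, so
$h_1'=O(\nu^{-3})$ on that interval. The values of $p$ with
$p^2+\xi_2^2\in[E/2,2E]$ thus contribute $O(1/\nu)$. For the other values,
$|p^2-\xi_1^2|\ge c(p^2+E)$. They contribute at most
$$
C\nu\int_0^\infty
\frac{\nu^{-1}+\log(1+2\mu^2/p^2)+\log(1+(p^2+E)/R^2)}{p^2+E}\,dp
\le C\Big(\frac1\nu+\frac\mu\nu+\frac\nu R\Big).
$$
Hence $\theta_j(\xi)=\vartheta(\xi_j/|\xi|)+O(\mu/\nu)$.

Now $\xi_{m,j}=k_{m,j}+2\theta_j(\xi_m)/L_j$, and the angle between $\xi_m$ and
$k_m$ is $O(1/\nu)$. Lemma \ref{LG}\,b) gives the first formula in
\eqref{node}. The second follows by expanding $|\xi_m|$. The last claim follows
because $|\xi_m|-\omega_m$ is bounded for all $m$.
\end{proof}

\subsection{Return to the original eigenproblem}\label{S55}
Define $\nu_\pm$ by $a(\nu_\pm^2)=\pm1$, so that $\nu_\pm=\nu+O(1/\nu)$. By
\eqref{a} and the min--max principle, $N(\nu_\pm)$ equals, up to a bounded
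error, the largest dimension of a subspace of $C_c^\infty(\Omega)$ on which
$(a\mp1)[u]$ is finite and negative definite. The bounded error comes from the
finite codimension in (A).

\smallskip\noindent
\emph{Low frequencies.} Let $z_0=\log^4\nu$. Fix a disc $\{|x|\le d_0\}$
containing a neighborhood of $\overline\Omega$, and let
$j_0=\lceil e^2d_0\log^2\nu\rceil$. Let $Z$ be the space of $L^2$ functions
supported in the disc whose moments of order less than $j_0$ vanish. This is
$O(\log^4\nu)$ conditions. For $u\in Z$, Taylor's formula gives
$$
|\wh u(\xi)|\le C\frac{(d_0|\xi|)^{j_0}}{j_0!}\|u\|
\le Ce^{-j_0}\Big(\frac{|\xi|}{\log^2\nu}\Big)^{j_0}\|u\| .
$$
For $z\le z_0$ we have $|a|+|\wt a|\le\nu^C(1+z^{-C})$. Therefore, for $u\in Z$
and any $v$ supported in the disc,
\begin{equation}\label{low}
\int_{|\xi|^2\le z_0}\big(1+|a|+|\wt a|\big)|\wh u||\wh v|\,d\xi
\le\nu^{-1}\|u\|\|v\| .
\end{equation}

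\smallskip\noindent
\emph{Other frequencies.} Put $\varpi(\xi)=|\wh\chi(\eps\xi)|^2\in[0,1]$. We
claim that for $z=|\xi|^2\ge z_0$
\begin{equation}\label{comp}
\varpi\cdot(a-1)\le\wt a-\tau'(1+z)-\tfrac12,\qquad
\varpi\cdot\big(\wt a+\tau'(1+z)\big)\le a+\tfrac12 .
\end{equation}

Suppose first that $z\le\eps^{-4}$. Then $|a|\le(\nu/\eps)^C$, and \eqref{Glip}
gives $|\wt a-a|\le C|a|(e^{-z_0/\mu^2}+z/R^2)$. The exponential is smaller than
any power of $1/\nu$. Hence
\begin{equation}\label{mid}
|\wt a-a|+\tau'(1+z)\le\tfrac18,\qquad z_0\le z\le\eps^{-4}.
\end{equation}
It remains to check that $\varpi\cdot(a+t)\le a+t+\frac18$ for $|t|\le1$. This is
clear if $a\ge1$. Otherwise $z\le2\nu^2$, so $|a|\le\nu^C$ and
$1-\varpi\le C\eps^2\nu^2$. The inequality then holds for large $A_1$.

Suppose now that $z>\eps^{-4}$. Then $\varpi\le C_nz^{-n}$ for every $n$, while
$|a|+|\wt a|\le z^C$. So both left sides in \eqref{comp} are at most $1$. The
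lower bound on $G$ gives $a\ge c\nu^2$ and $\wt a\ge c\nu^2(1+z/R^2)$. So both
right sides exceed $1$. This proves \eqref{comp}.

\smallskip\noindent
\emph{Comparison.} Let $\Omega^\pm$ be the concentric rectangles with sides
$L_j\pm\eps$, and let $n_0^\pm$ be their node counts. Take $V_-$ from Lemma
\ref{Lin} for $\Omega^-$. If $0\ne u\in V_-\cap Z$, then
$v=\chi_\eps*u\in C_c^\infty(\Omega)$. By \eqref{low} and \eqref{comp},
$$
(a-1)[v]\le\wt a[u]-\tau'\|u\|_1^2-\tfrac14\|u\|^2<0 .
$$
Hence $N(\nu_+)\ge n_0^--C_*\log^4\nu$.

Conversely, let $V\subset C_c^\infty(\Omega)$ be a subspace on which $(a+1)[u]$
is negative definite. If $0\ne u\in V\cap Z$, then
$v=\chi_\eps*u\in H_0^1(\Omega^+)$, and
$$
\wt a[v]+\tau'\|v\|_1^2\le(a+1)[u]<0 .
$$
So convolution maps $V\cap Z$ injectively onto a space that meets the subspace
$V_+$ for $\Omega^+$ only at zero. Hence $N(\nu_-)\le n_0^++C_*\log^4\nu$.

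Passing from $\Omega^\pm$ to $\Omega$ changes each relevant $\omega_m$ by
$O(\eps\nu)$. Lemma \ref{Lnode} now gives \eqref{main}, after $\nu$ is shifted
by $O(1/\nu)$.

Since $M(\nu)$ is of order $\nu^2$, \eqref{main} shows that $\nu_n$ is of order
$\sqrt n$. Part 2 follows by applying \eqref{main} at $\nu_n$ and just above it.
For $n/2<i\le n$, part 2 gives
$$
|\nu_i-\omega_i^*|\le\omega^*_{i+r}-\omega^*_{i-r}+C_*n^{-1/2}\log n
$$
with a common $r=O(\log^4n)$. The sum over $i$ telescopes to $O(r\sqrt n)$.
Summing over dyadic blocks gives part 3. \qed

\section{Proof of Theorem \ref{T2}}

We adapt the classical treatment of the circle problem. For almost periodicity
of the remainder in that setting see \cite{HB,Bl}.

\subsection{A smoothed Voronoi formula}
By symmetry, and after removing the points on the axes,
\begin{equation}\label{four}
4M(\nu)=\#\{m\in\Z^2\setminus\{0\}:|k_m|+\beta(k_m)<\nu\}
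-\frac{|\partial\Omega|}\pi\nu+O(1).
\end{equation}
Let $T\le\nu\le2T$ and $T^{-2/3}\le\delta\le1$. By Lemma \ref{LG}, $\beta$ is a
Lipschitz, $\pi$-periodic function of the polar angle. Its mollification
$\beta_\delta$ at scale $\delta$ has the same mean. It satisfies
$|\beta_\delta-\beta|\le C\delta$ and $|\beta_\delta^{(j)}|\le C\delta^{1-j}$ for
$j=1,2,3$.

Let $U_\nu$ be the domain bounded by the polar curve
$r(\phi)=\nu-\beta_\delta(\phi)$. Up to $O(1)$, the count in \eqref{four} lies
between $P(\nu-C\delta)$ and $P(\nu+C\delta)$, where
$$
P(\nu)=\sum_{m\in\Z^2}(\chi_\delta*1_{U_\nu})(k_m)
=\frac{|\Omega|}{\pi^2}\sum_{\ell\in\Lambda}
\wh\chi(\delta\ell)\,\wh{1_{U_\nu}}(\ell).
$$
The area of $U_\nu$ is $\pi\nu^2-\nu\int_0^{2\pi}\beta\,d\phi+O(1)$. So the term
$\ell=0$, together with \eqref{four}, produces the two main terms of $N(\nu)$.

For $\ell\ne0$, measure $\phi$ from the direction of $\ell$. The divergence
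theorem gives
$$
\wh{1_{U_\nu}}(\ell)=\frac1{i|\ell|}\int_0^{2\pi}e^{i\nu|\ell|\cos\phi}A(\phi)\,d\phi,
\qquad A=e^{-i|\ell|\beta_\delta\cos\phi}(r\cos\phi+r'\sin\phi).
$$
Here $\|A\|_{C^2}\le C\nu|\ell|(|\ell|+\delta^{-1})$. For periodic $A$ and
$t\ge1$ we have
$$
\int_0^{2\pi}e^{it\cos\phi}A\,d\phi=\sqrt{\frac{2\pi}t}
\Big(A(0)e^{i(t-\pi/4)}+A(\pi)e^{-i(t-\pi/4)}\Big)
+O\big(\|A\|_{C^2}t^{-3/2}\big).
$$
Indeed, for $A=1$ and $A=\cos\phi$ this is the asymptotics of the Bessel
functions, and for $A=\sin\phi$ and $A=\sin2\phi$ the integral vanishes. So we
may assume that $A$ and $A'$ vanish at $0$ and $\pi$. Then cut out the
$t^{-1/2}$-neighborhoods of these points smoothly, and integrate by parts twice
elsewhere. Both pieces are $O(\|A\|_{C^2}t^{-3/2})$.

It follows that
\begin{multline*}
\wh{1_{U_\nu}}(\ell)=2\sqrt{2\pi\nu}\,|\ell|^{-3/2}
\cos\Big(|\ell|\big(\nu-\beta_\delta(\ell)\big)-\frac{3\pi}4\Big)\\
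+O\big(\nu^{-1/2}|\ell|^{-3/2}(|\ell|+\delta^{-1})\big).
\end{multline*}
The errors contribute $O(T^{-1/2}\delta^{-3/2})$ to $P$. Let $W^\delta$ be the
series \eqref{WX} over all $\ell\ne0$, with the extra factors
$\wh\chi(\delta\ell)$ and with $\beta_\delta$ in place of $\beta$. Then
$|W^\delta|\le C\delta^{-1/2}$, and Theorem \ref{T1} gives
\begin{equation}\label{vor}
W^\delta(\nu-C\delta)-e_T\le W(\nu)\le W^\delta(\nu+C\delta)+e_T,
\end{equation}
where $e_T=C(T^{1/2}\delta+T^{-1}\delta^{-3/2})$. The choice $\delta=T^{-1/3}$
yields $W=O(T^{1/6})$. Inverting the expansion of $N$ gives the formula for
$\nu_n$, and part 1 follows.

\subsection{The mean square}
Take $\delta=T^{-3/5}$, so that $e_T\to0$. For fixed $X$, the terms of
$W^\delta(\nu\pm C\delta)$ with $|\ell|\le X$ sum to $W_X(\nu)+o(1)$. The other
terms are the real part of a series $\sum_{|\ell|>X}c_\ell e^{i|\ell|\nu}$ with
$|c_\ell|\le C|\ell|^{-3/2}|\wh\chi(\delta\ell)|$.

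Majorize $T^{-1}1_{[T,2T]}$ by a nonnegative function of bounded integral whose
Fourier transform is supported in $[-1/T,1/T]$. The mean square of the series
is then at most
$$
C\sum_{\substack{|\ell|,|\ell'|>X\\ ||\ell|-|\ell'||\le1/T}}|c_\ell c_{\ell'}|
\le C\sum_{|\ell|>X}|c_\ell|^2\Big(|\ell|^{2/3}+\frac{|\ell|}T\Big)
\le C\Big(X^{-1/3}+\frac{\log T}T\Big).
$$
The first inequality uses the remainder $O(t^{2/3})$ for the number of points of
$\Lambda$ in a disc of radius $t$. That is the case $\beta=0$ of the computation
above. Part 2 now follows from \eqref{vor}. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}

Both kinds of kernel have the following properties.
\begin{enumerate}
\item[(i)] $K$ maps $L^2(\Omega)$ boundedly into
$H^1(\Omega)\cap L^\infty(\Omega)$.
\item[(ii)] $\langle Ku,v\rangle=F[u,v]$ if $u$ and $v$ have zero mean.
\item[(iii)] For fixed $\zeta\in C_c^\infty(\Omega)$ and
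$v_\xi=\zeta e^{i\xi\cdot x}$, we have
$\|Kv_\xi-F(|\xi|^2)v_\xi\|=o(F(|\xi|^2))$ as $|\xi|\to\infty$.
\end{enumerate}
Property (i) holds because $K(\cdot,y)$ is bounded in these spaces uniformly in
$y$, and (ii) is the spectral representation of the field. For a Mat\'ern
kernel, (iii) follows from Plancherel's theorem. For \eqref{Levy}, the first two
terms give rapidly decreasing contributions, since the point where the field is
pinned lies outside the support of $\zeta$. In the third term, cut off
$|x|^{2H}$ smoothly outside a large disc. The resulting kernel has a bounded
Fourier transform asymptotic to $F(|\xi|^2)$, and Plancherel's theorem applies
again.

\subsection{Concentration in frequency}
For $\eta>0$ let
$$
p_n=(2\pi)^{-2}\int_{||\xi|-\nu_n|\le\eta|\xi|}|\wh\varphi_n(\xi)|^2d\xi\le1 .
$$
Use (iii) and the spectral theorem, and let $\zeta$ approximate $1$ in
$L^2(\Omega)$. This gives
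$$
\sum_{n:\,||\xi|-\nu_n|\le\eta|\xi|}|\wh\varphi_n(\xi)|^2\to|\Omega|
\qquad\text{as }|\xi|\to\infty .
$$
Integrate over $|\xi|<2T/(1+\eta)$ and compare with $N(2T)$. We obtain
$\sum_{\nu_n<2T}(1-p_n)\le(2\eta+o(1))N(2T)$. If $\eta=\eta_T\to0$ slowly
enough, then
\begin{equation}\label{conc}
\sum_{\nu_n<2T}(1-p_n)=o(T^2).
\end{equation}

\subsection{Near orthogonality of the waves}

\begin{lem}\label{Lgram}
The Gram matrix of $\{\psi_m:||k_m|-\nu|\le C\}$ differs from the identity by
$O(\nu^{-1/2}\log\nu)$ in operator norm.
\end{lem}

\begin{proof}
For integer $l$ and bounded $s$, integration by parts gives
$$
\int_0^1\cos\big(\pi lt+(2t-1)s\big)\,dt=\delta_{l0}+O\Big(\frac{|s|}{1+|l|}\Big).
$$
Let $d=m-m'$. By Lemma \ref{LG}, the $j$-th phases of $\psi_m$ and $\psi_{m'}$
differ by $O(|d|/\nu)$, and their sum is $O((m_j+m_j')/\nu)$. Hence
$$
\langle\psi_m,\psi_{m'}\rangle
=\prod_{j=1}^2\Big(\delta_{d_j0}+O\Big(\frac{1+|d|}{\nu(1+|d_j|)}\Big)\Big)
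=\delta_{mm'}+O\Big(\frac1{\nu(1+\min_j|d_j|)}\Big).
$$
Each horizontal or vertical line contains $O(\sqrt\nu)$ of the indices in
question. The claim follows from Schur's test.
\end{proof}

\subsection{Localization on the nodes}
Put $\Delta=T^{-1}\log^{9/2}T$ and $\Delta'=T^{-1}\log^{19/4}T$. Divide $[T,2T)$
into intervals $I$ of length between $\Delta$ and $2\Delta$. For each $I$, use
the constructions of Section \ref{S5} with $\nu$ equal to its midpoint, and set
$$
V_I=\operatorname{span}\{\varphi_n:\nu_n\in I\},\qquad
\mathcal M_I=\{m\in\N^2:||\xi_m|-\nu|\le\Delta'\}.
$$
All $o(1)$ terms below are uniform in $I$.

For $u\in V_I$ let $u'=u\min(1,\operatorname{dist}(x,\partial\Omega)/\eps)$. By
(i), the $H^1(\Omega)$ and $L^\infty$ norms of $u$ are at most $\nu^C\|u\|$.
Hence $u'\in H_0^1(\Omega)$, and
$$
\|u'-u\|\le\nu^C\eps^{1/2}\|u\|,\qquad\|u'\|_1\le\nu^C\eps^{-1}\|u\| .
$$
For large $A_1$ this gives $\|(K/F(\nu^2)-1)u'\|\le C\Delta\nu^{-1}\|u\|$. If
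$u',v\in H_0^1(\Omega)\cap Z$, then (ii) and \eqref{a} yield
$|a[u',v]|\le C\nu\Delta\|u\|\|v\|$.

Let $f(z)=(1+z/\nu^2)g(z)$. By Lemma \ref{LG}, $f\ge c$ everywhere, and
$f(z)\to2$ as $z/\nu^2\to1$. Since $\sigma<0$, for $z>\eps^{-4}$ we have
$$
|\wt a-a|\le C\nu^2f,\qquad f\le C(1+z/R^2)\le C\eps^4z .
$$
These frequencies contribute at most $C\nu^2\eps^2\|u'\|_1f[v]^{1/2}$ to
$(\wt a-a)[u',v]$. The others are covered by \eqref{low} and \eqref{mid}. Since
$\nu\Delta\ge1$, we conclude that
\begin{equation}\label{weak}
|\wt a[u',v]|\le C\nu\Delta\,\|u\|\,f[v]^{1/2}.
\end{equation}

Give $\ell_1^2$ the equivalent norm
$\|c\|_w^2=\sum w_m(1+|\xi_m|^2/\nu^2)|c_m|^2$. Let $D$ be the bounded diagonal
operator with entries
$$
D_m=\frac{|\xi_m|^2-\nu^2}{1+|\xi_m|^2/\nu^2}.
$$
We have $\|v\|_1^2\le\nu^{CA_2}f[v]$, so the errors in \eqref{cub} are
negligible. For $u',v\in Y\cap Z$, formulas \eqref{cub} and \eqref{weak} give
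$$
\|Sv\|_w^2=(1+o(1))f[v],\qquad
|\langle DSu',Sv\rangle_w|\le C\nu\Delta\|u\|\|Sv\|_w .
$$
By Lemma \ref{Lind}, the codimension of $S(Y\cap Z)$ in $\ell_1^2$ equals that
of $Y\cap Z$ in $H_0^1(\Omega)$. So the subspace
$$
V_I'=\{u\in V_I:\ u'\in Y\cap Z,\ DSu'\in S(Y\cap Z)\}
$$
has codimension at most $C_*\log^4T$ in $V_I$. For $u\in V_I'$ choose $v$ with
$Sv=DSu'$. This gives $\|DSu'\|_w\le C\nu\Delta\|u\|$.

Outside $\mathcal M_I$ we have $|D_m|\ge c\nu\Delta'$. These indices therefore
contribute at most $C(\Delta/\Delta')^2\|u\|^2=o(\|u\|^2)$ to $\|Su'\|_w^2$. On
$\mathcal M_I$ the weights in $\|\cdot\|_w^2$ equal $8/|\Omega|+o(1)$. By
\eqref{node} and Lemma \ref{LDE}, we may replace $2|\Omega|^{-1/2}e_m$ by
$\psi_m$ there, and $u'$ by $u$. Thus, for $u\in V_I'$,
$$
\sum_{m\in\mathcal M_I}|\langle u,\psi_m\rangle|^2
\ge\frac1{(2\pi)^2}\int_{||\xi|-\nu|\le3\eta\nu}|\wh u|^2d\xi-o(\|u\|^2).
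$$

Let $P_I$ be the orthogonal projection onto
$\operatorname{span}\{\psi_m:m\in\mathcal M_I\}$. By Lemma \ref{Lgram}, the left
side is at most $(1+o(1))\|P_Iu\|^2$. Taking traces over $V_I$ gives
$$
\sum_{\nu_n\in I}\big(1-\|P_I\varphi_n\|^2\big)
\le\sum_{\nu_n\in I}\big(1-p_n+o(1)\big)+C_*\log^4T .
$$
There are $O(T^2\log^{-9/2}T)$ intervals. By \eqref{conc}, the sum over all of
them is $o(T^2)$. Finally, \eqref{node} shows that
$|\omega_m-\nu_n|\le\nu_n^{-1}\log^5\nu_n$ whenever $\nu_n\in I$ and
$m\in\mathcal M_I$. So the squared distances in Theorem \ref{T3} tend to zero in
Ces\`aro mean, and hence along a sequence of density one. \qed

\end{document}
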